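\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Alb}{Alb}

\begin{document}

\title{The defect of normal quartic $3$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{1}

\begin{abstract}
This paper gives the optimal bounds on the rank of the divisor class group of a normal quartic $3$-fold $Y$, whose singularities need be neither isolated nor canonical. Cones and one explicit family have to be set aside. For every other $Y$, I prove that $\rk\Cl Y\leq 11+p/8$, where $p$ is the number of planes on $Y$. The rank is at most $7$ if $Y$ contains no plane and no quadric. It is always at most $16$, and only the Burkhardt quartic reaches this value. Nodal quartics show that these bounds are sharp. In particular, the bound $10$ previously stated for terminal quartics without planes has to be replaced by $11$. The proof rests on a trace formula for the surfaces swept out by lines.
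\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Y\subset\PS^4$ be a normal quartic hypersurface. Its Picard group is generated by the hyperplane class, but its divisor class group $\Cl Y$ can be much larger. The integer $\rk\Cl Y-1$ is the \emph{defect} of $Y$. For a given quartic with mild isolated singularities, Hodge theory computes the defect \cite{Dim90,Cyn01,JS25}. To bound it for all quartics at once is a different problem.

Kaloghiros approached this problem for terminal quartics through the Minimal Model Program. According to \cite[Theorem 1.1]{Kal11}, the rank of $\Cl Y$ is at most $9$ in the absence of planes and quadrics, at most $10$ in the absence of planes, and at most $16$ in general. The last value is taken only by the Burkhardt quartic
\begin{equation}\label{eq:burk}
\{x_0^4-x_0(x_1^3+x_2^3+x_3^3+x_4^3)+3x_1x_2x_3x_4=0\}.
\end{equation}
(I quote the arXiv version; I have not been able to consult the erratum to the published one.) The method was developed further in \cite{Kal12}. Prokhorov \cite[\S3]{Pro19} reworked it, and pointed out that the Picard rank of the anticanonical model need not remain $1$ along the program, contrary to what those papers assert.

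In this paper, I remove the hypothesis on the singularities, find the optimal constants, and determine how many planes a given rank forces.

\begin{thm}\label{thm:main}
Let $Y\subset\PS^4_{\C}$ be a normal quartic hypersurface. Assume that $Y$ is not a cone, and is not projectively equivalent to $\{q^2=f(x_0,x_1)\}$ with $q$ a quadratic form in $x_0,\dots,x_4$ and $f$ a binary quartic. Then:
\begin{itemize}
\item[(i)] if $Y$ contains no plane and no quadric surface, $\rk\Cl Y\leq 7$;
\item[(ii)] if $Y$ contains exactly $p$ planes, $\rk\Cl Y\leq 11+p/8$;
\item[(iii)] $\rk\Cl Y\leq 16$, and equality holds if and only if $Y$ is given by \eqref{eq:burk} in suitable coordinates.
\end{itemize}
There are nodal quartics that attain the bound in \textup{(i)}, and the bound in \textup{(ii)} for each of $p=0,8,16,24,32,40$.
\end{thm}

Thus, for $11\leq r\leq 16$, the least number of planes on such a quartic with $\rk\Cl Y=r$ is exactly $8(r-11)$. The theorem applies to every quartic with canonical singularities, and the two exceptions cannot be avoided (Remark~\ref{rem:exc}). The constant in (ii) is larger than that of \cite{Kal11} for a reason: the nodal quartic $\{(\sum x_i^2)^2=4\sum x_i^4\}$ contains no plane, and its class group has rank $11$ (Example~\ref{exa:40}).

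The main case is that of quartics not covered by lines. There, the inequalities hold in every characteristic.

\begin{thm}\label{thm:anychar}
Let $Y\subset\PS^4$ be a normal quartic over an algebraically closed field, not covered by lines. Then the number $p$ of planes on $Y$ is at most $40$, and $\rk\Cl Y\leq 11+p/8$. If $Y$ contains no plane and no quadric surface, then $\rk\Cl Y\leq 7$.
\end{thm}

\subsection*{Outline}
If the lines on $Y$ do not cover $Y$, they sweep out a divisor $\sum m_RR$ of degree $320$. In Section~\ref{sec:trace}, I attach to each component $R$ a homomorphism $\gamma_R\colon\Cl Y\to\Z$, and I prove that
\[
24\rk\Cl Y=104-\sum_R\gamma_R(R).
\]
For smooth quartics, the degree $320$ is classical, and the relation behind this formula has a counterpart in the theory of the cylinder homomorphism \cite{BM79,Lew88}, which served as a model. Working with resultants makes it available for Weil divisors, whatever the singularities.

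In Section~\ref{sec:bounds}, I bound each $\gamma_R(R)$ from below and deduce Theorem~\ref{thm:anychar}. Section~\ref{sec:burk} identifies the quartic with $40$ planes; as in \cite{Kal11}, it uses the pencil of hyperplanes through a plane. Section~\ref{sec:ruled} treats quartics covered by lines. Section~\ref{sec:examples} constructs the extremal examples and completes the proof of Theorem~\ref{thm:main}.

\subsection*{Notations and conventions}
Throughout, $Y=\{F=0\}\subset\PS^4$ is a normal quartic and $H$ is its hyperplane class, so that $\deg H=4$. The rank of $\Cl Y$ is the dimension of $\Cl Y\otimes\Q$. The ground field $k$ is any algebraically closed field in Sections~\ref{sec:trace} and~\ref{sec:bounds}, and is $\C$ afterwards. A primitive cube root of unity is denoted by $\zeta$.

\section{Lines and the divisor class group}\label{sec:trace}

In this section and the next, $Y$ is not covered by lines. I show that the surfaces swept out by lines control $\Cl Y\otimes\Q$.

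\subsection{Resultants}
I use the following standard properties of the resultant of forms $g_0,\dots,g_n$ of degrees $d_0,\dots,d_n$ on $\PS^n$ \cite[Chapter 13]{GKZ94}, \cite{Jou91}.
\begin{itemize}
\item[(R1)] It is a polynomial with integer coefficients, of degree $\prod_{j\neq i}d_j$ in $g_i$. Its divisor is the direct image of the incidence variety $\{(x,g):g_0(x)=\dots=g_n(x)=0\}$.
\item[(R2)] It is unchanged when a multiple of one form is added to another. A linear substitution of determinant $\delta$ multiplies it by $\delta^{d_0\cdots d_n}$. If $g_n=x_n$, it is the resultant of the other forms on $\{x_n=0\}$.
\item[(R3)] (Poisson formula.) If $g_0,\dots,g_{n-1}$ cut out a $0$-cycle $\sum n_\xi\xi$ disjoint from a hyperplane $\{\ell=0\}$, then for every form $G$ of degree $e$,
\[
\Res(g_0,\dots,g_{n-1},G)=\Res(g_0,\dots,g_{n-1},\ell)^e\prod_\xi (G/\ell^e)(\xi)^{n_\xi}.
\]
\end{itemize}

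Let $V$ be the space of triples $(g_1,g_2,g_3)$ of forms of degrees $1,2,3$ on $\PS^4$. For a prime divisor $D\subset Y$, let $\Res_D$ be an equation of the direct image in $V$ of
\[
\{(x,g)\in D\times V: g_1(x)=g_2(x)=g_3(x)=0\}.
\]
Extend this multiplicatively to effective divisors. The polynomial $\Res_D$ is defined up to a constant, and vanishes exactly when the $g_i$ have a common zero on $D$. By B\'ezout's theorem, it has degrees $6d,3d,2d$ in $g_1,g_2,g_3$, where $d=\deg D$. If $D$ is a plane, it is the resultant of the restrictions of the $g_i$. If $D=\dv G$ is cut out on $Y$ by a form $G$, then
\begin{equation}\label{eq:ci}
\Res_D(g_1,g_2,g_3)=\Res(g_1,g_2,g_3,F,G),
\end{equation}
because the two sides have the same zeros and, by (R3), the same multiplicities.

\subsection{A trace formula}
Define the polar forms $F_i$ by
\[
F(y+\lambda x)=\sum_{i=0}^4\lambda^iF_i(y;x).
\]
The form $F_i$ has degree $4-i$ in $y$ and degree $i$ in $x$, and $F_4=F(x)$. All resultants below are taken with respect to $x$. For $y\in Y$, the set
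\[
Z_y=\{x\in\PS^4:F_1=F_2=F_3=F_4=0\}
\]
is the union of $\{y\}$ and of the lines of $Y$ through $y$.

\begin{lem}\label{lem:theta}
There is a section $\Theta$ of $\OO_Y(80)$ whose zero set is the union of the lines of $Y$, and such that for every form $G$ of degree $e$,
\begin{equation}\label{eq:theta}
\Res(F_1,F_2,F_3,F_4,G)=\Theta(y)^eG(y)^{24}\qquad(y\in Y).
\end{equation}
\end{lem}
\begin{proof}
For a linear form $\ell$, the polynomial $\Res(F_1,\dots,F_4,\ell)$ has degree $24\cdot3+12\cdot2+8=104$ in $y$. Its quotient by $\ell(y)^{24}$ is a section of $\OO_Y(80)$ over $\{\ell\neq0\}$. This section vanishes at $y$ exactly when $Z_y$ meets $\{\ell=0\}$, that is, when a line of $Y$ passes through $y$.

For general $y\in Y$, the forms $F_1,\dots,F_4$ cut out the cycle $24y$. By (R3), the sections obtained for different $\ell$ agree, and \eqref{eq:theta} holds.
\end{proof}

Write $\dv\Theta=\sum m_RR$. From now on, sums over $R$ run over the components of this divisor. These include all planes and quadric surfaces on $Y$, and
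\begin{equation}\label{eq:320}
\sum_R m_R\deg R=320.
\end{equation}

For an effective divisor $D$ on $Y$, set $\Phi_D(y)=\Res_D(F_1,F_2,F_3)$. This is a form of degree $(6\cdot3+3\cdot2+2)\deg D=26\deg D$. It vanishes at $y\in Y$ exactly when $Z_y$ meets $D$, so its zeros on $Y$ lie in $D\cup\{\Theta=0\}$.

\begin{thm}\label{thm:trace}
There are homomorphisms $\gamma_R\colon\Cl Y\to\Z$ such that
\begin{equation}\label{eq:phi}
\dv\Phi_D=24D+\sum_R\gamma_R(D)R
\end{equation}
for every effective divisor $D$. They satisfy $\gamma_R(H)=m_R$, and $\gamma_R(D)\geq0$ if $D$ is effective and does not contain $R$. The rank of $\Cl Y$ is finite, and
\begin{equation}\label{eq:trace}
24\rk\Cl Y=104-\sum_R\gamma_R(R).
\end{equation}
\end{thm}
\begin{proof}
The map $D\mapsto\dv\Phi_D-24D$ is additive, so it extends to an endomorphism $\Gamma$ of the group of Weil divisors. By \eqref{eq:ci} and \eqref{eq:theta},
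\[
\Gamma(\dv G)=(\deg G)\dv\Theta.
\]
Hence $\Gamma$ vanishes on principal divisors: the divisor $\Gamma(D)$ depends only on the class of $D$.

Let $E$ be a prime divisor not contained in $\{\Theta=0\}$. Every class has a representative $D$ whose support does not contain $E$, and then $E$ does not occur in $\Gamma(D)$. This proves \eqref{eq:phi}, and the two properties of $\gamma_R$ follow.

Passing to classes gives, for all $D\in\Cl Y$,
\[
\sum_R\gamma_R(D)R\sim 26(\deg D)H-24D.
\]
So $\Cl Y\otimes\Q$ is spanned by $H$ and the $R$. View both sides as endomorphisms of this space. Their traces are $\sum\gamma_R(R)$ and $26\cdot4-24\rk\Cl Y$.
\end{proof}

\section{A bound on the defect}\label{sec:bounds}

In this section, I estimate the terms of \eqref{eq:trace}. Planes behave differently from all other surfaces, and require a computation.

\subsection{Surfaces of degree at least $2$}

\begin{lem}\label{lem:nonplane}
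If $R$ is not a plane, then $\gamma_R(R)\geq-m_R$.
\end{lem}
\begin{proof}
Let $\widetilde R\to R$ be a resolution, and let $C\subset\widetilde R$ be the pullback of a general hyperplane section. It is an integral curve with $C^2=d=\deg R\geq2$; let $g$ be its arithmetic genus. As $C^2>0$, its image generates $\Alb\widetilde R$. Hence $\chi(\OO_{\widetilde R})\geq1-\dim\Alb\widetilde R\geq1-g$. Since $h^2(K_{\widetilde R}+2C)=0$, Riemann--Roch gives
\[
h^0(K_{\widetilde R}+2C)\geq\chi(\OO_{\widetilde R})+2g-2+d\geq g+d-1>0.
\]
The direct image of $\omega_{\widetilde R}$ injects into the dualizing sheaf $\omega_R$, so $H^0(\omega_R(2))\neq0$.

Apply $\mathcal{H}om(-,\omega_Y(2))$ to $0\to\OO_Y(-R)\to\OO_Y\to\OO_R\to0$. As $\omega_Y=\OO_Y(-1)$, the result is
\[
0\to\OO_Y(H)\to\OO_Y(R+H)\to\omega_R(2)\to0.
\]
Since $H^1(\OO_Y(H))=0$, some member of $|R+H|$ does not contain $R$. By Theorem~\ref{thm:trace}, $\gamma_R(R)+m_R=\gamma_R(R+H)\geq0$.
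\end{proof}

\subsection{Planes}

\begin{lem}\label{lem:line}
On $\PS^3$ with coordinates $u,x_1,x_2,x_3$, consider
\[
f_i=u\alpha_i+x_1\beta_i+t\varepsilon_i\qquad(1\leq i\leq4),
\]
where $\alpha_i,\beta_i,\varepsilon_i$ are forms of degrees $i-1,i-1,i$. Then $\Res(f_1,\dots,f_4)=t^8P$, where $P$ is an integer polynomial in $t$ and in the coefficients of these forms. Moreover, $P|_{t=0}$ vanishes if the $4\times3$ matrix $(\alpha,\beta,\varepsilon)$ has rank at most $2$ at some point of the line $\Lambda=\{u=x_1=0\}$.
\end{lem}
\begin{proof}
It is enough to prove divisibility by $t^8$ for general complex forms. By a dimension count, the $f_i|_{t=0}$ then have no common zero off $\Lambda$, and the matrix has rank $3$ at every point of $\Lambda$. Near $t=0$, the zero scheme of the $f_i$ in $\PS^3\times\mathbb{A}^1$ is therefore the reduced line $\Lambda\times\{0\}$, whose normal bundle has degree $2$. By (R1) and the projection formula, the order of the resultant at $t=0$ is the contribution of this line to the intersection of the four divisors $\{f_i=0\}$. By the excess intersection formula \cite[Proposition 9.1.1]{Ful98}, this contribution is $(1+2+3+4)-2=8$.

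Now work over $k$, and suppose that $\varepsilon(\xi)+\lambda\alpha(\xi)+\mu\beta(\xi)=0$ with $\xi\in\Lambda$ and $\lambda,\mu\in k$. At the point $\xi_t=\xi+(\lambda t,\mu t,0,0)$, each $f_i$ vanishes modulo $t^2$. After changing the $\varepsilon_i$ by multiples of $t$, the $f_i$ vanish at $\xi_t$, and $P$ becomes identically zero. This change does not affect $P|_{t=0}$, which is therefore zero. Finally, matrices with such a relation are dense among those of rank at most $2$ at $\xi$.
\end{proof}

\begin{lem}\label{lem:plane}
Let $\Pi=\{x_0=x_1=0\}$ be a plane on $Y$, and write $F=x_0A+x_1B$. Then $\gamma_\Pi(\Pi)\geq-7$ and $m_\Pi\geq8$. If $m_\Pi=8$, the cubics $A|_\Pi$ and $B|_\Pi$ have no common factor and no common singular point.
\end{lem}
\begin{proof}
\emph{Step 1.} I first choose coordinates. Let $y$ be a general point of $\Pi$; it is a smooth point of $Y$. Let $y(t)\in Y(k[[t]])$ be an arc through $y$ transversal to $\Pi$. The orders of $\Theta$ and $\Phi_\Pi$ along $\Pi$ are their orders in $t$ on this arc. A change of coordinates over $k[[t]]$ that preserves $\Pi$ multiplies the resultants by units, so I may assume that $y(t)=(t,0,0,0,1)$. I may also assume that $A$ does not involve $x_1$. Note that $A(y(t))=0$, since $F(y(t))=0$.

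Set $u=x_0-tx_4$, and write
\[
A=x_4^2a_1+x_4a_2+a_3,\qquad B=x_4^3b_0+x_4^2b_1+x_4b_2+b_3,
\]
where $a_i(u,x_2,x_3)$ and $b_i(u,x_1,x_2,x_3)$ are forms of degree $i$ over $k[[t]]$. With $a_0=a_4=0$, this gives
\[
F=\sum_{i=1}^4x_4^{4-i}f_i,\qquad f_i=ua_{i-1}+x_1b_{i-1}+ta_i.
\]
The polar form $F_i(y(t);x)$ is congruent to $f_i$ modulo $f_1,\dots,f_{i-1}$. By (R2), it may be replaced by $f_i$ in the resultants.

\emph{Step 2.} On $\Pi$, one has $x_1=0$ and $u=-tx_4$. The substitution $u=-tx_4$ contributes a factor $t^6$. Taking resultants in $u,x_2,x_3$, and using (R1) and (R2), I find that up to a unit,
\begin{align*}
\Phi_\Pi(y(t))&=t^6\Res(ta_1,\ ua_1+ta_2,\ ua_2+ta_3)\\
&=t^{6+6+3+2}\Res(a_1,a_2,a_3).
\end{align*}
By \eqref{eq:phi}, $\gamma_\Pi(\Pi)\geq17-24=-7$.

\emph{Step 3.} Up to a unit, $\Theta(y(t))=\Res(f_1,\dots,f_4)$. Lemma~\ref{lem:line} gives $m_\Pi\geq8$.

Set $t=0$, and suppose that $A|_\Pi$ and $B|_\Pi$ have a common factor or a common singular point. Then there is a line $L\subset\Pi$ through $y$ on which $A$ and $B$ have a common quadratic factor $g$. Indeed, if there is a common factor of degree at least $2$, any line will do. If there is a common linear factor, join $y$ to a common zero of the residual conics. If there is a common singular point, join $y$ to it.

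Parametrize $L$ by $(x_2,x_3,x_4)=(s\xi_2,s\xi_3,x_4)$. At $\xi=(0,0,\xi_2,\xi_3)$, the columns of the matrix of Lemma~\ref{lem:line} are
\[
(0,a_1,a_2,a_3),\qquad(b_0,b_1,b_2,b_3),\qquad(a_1,a_2,a_3,0).
\]
These are the coefficients of the binary cubics $A|_L$, $B|_L$ and $x_4A|_L/s$. As $Y$ is smooth at $y$, $b_0\neq0$, so $s$ does not divide $g$. All three cubics are thus multiples of $g$, and the matrix has rank at most $2$. By Lemma~\ref{lem:line}, $m_\Pi\geq9$.
\end{proof}

\subsection{Cubic surfaces}
Without planes and quadrics, a surface of degree $3$ forces the defect to be small. The next lemma is used to prove this, and again in Section~\ref{sec:ruled}.

\begin{lem}\label{lem:fib}
Let $\pi\colon U\to\PS^2$ be a dominant morphism from a normal variety, whose generic fibre is a proper open subset of a smooth conic. Let $n_0$ be the number of prime divisors contracted to points, and $n_\Delta$ the number of those that dominate an irreducible curve $\Delta$. Then
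\[
\rk\Cl U\leq1+n_0+\sum_\Delta\max(n_\Delta-1,0).
\]
\end{lem}
\begin{proof}
The class group of the generic fibre is finite, so vertical divisors span $\Cl U\otimes\Q$. Modulo $\pi^*\OO(1)$ and the contracted divisors, $\pi^*\Delta$ gives a relation with positive coefficients among the divisors that dominate $\Delta$.
\end{proof}

\begin{lem}\label{lem:cubic}
If $Y$ contains an irreducible surface $R$ of degree $3$, but no plane and no quadric, then $\rk\Cl Y\leq5$.
\end{lem}
\begin{proof}
If $R$ lay in a hyperplane, it would be residual to a plane. So $R$ is a cubic scroll or a cone over a twisted cubic \cite{EH87}. Its ideal is generated by the signed $2\times2$ minors $\delta_0,\delta_1,\delta_2$ of
\[
M=\begin{pmatrix}x_0&x_1&x_3\\x_1&x_2&x_4\end{pmatrix}\quad\text{or}\quad M=\begin{pmatrix}x_0&x_1&x_2\\x_1&x_2&x_3\end{pmatrix}.
\]
Write $F=\sum\delta_iq_i$, and let $\pi=(\delta_0{:}\delta_1{:}\delta_2)\colon Y\smallsetminus R\to\PS^2$.

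For $a\in\PS^2$, the equations $M(x)a=0$ define a plane $P_a$. On $P_a$, one has $\delta_i=a_ie$ for a quadratic form $e$, and $F=e\sum a_iq_i$. As $Y$ contains no plane, $C_a=\{\sum a_iq_i=0\}\subset P_a$ is a conic, and $\pi^{-1}(a)=C_a\smallsetminus\{e=0\}$. Hence $\pi$ is dominant and $n_0=0$. The general $C_a$ is smooth, because $Y$ is not covered by lines.

These conics are defined by an $\OO(1)$-valued quadratic form on the bundle $\ker(\OO^5\to\OO(1)^2)$. Its discriminant (the half-discriminant in characteristic $2$) has degree $2\cdot2+3=7$. One always has $n_\Delta\leq2$, and equality forces $\Delta$ to lie in the discriminant curve.

If $\Delta$ is a line, the divisors over it are residual to $R$ in a quadric section of $Y$. Their total degree is at most $5$ and each has degree at least $3$, so $n_\Delta\leq1$. Thus $n_\Delta=2$ for at most three curves. Lemma~\ref{lem:fib} gives $\rk\Cl(Y\smallsetminus R)\leq4$.
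\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anychar}]
By \eqref{eq:320} and Lemma~\ref{lem:plane}, $8p\leq320$, and the components other than planes satisfy $\sum m_R\leq(320-8p)/2$. The trace formula \eqref{eq:trace} and Lemmas~\ref{lem:nonplane} and~\ref{lem:plane} give
\[
24\rk\Cl Y\leq104+7p+\frac{320-8p}{2}=264+3p.
\]

Suppose that there are no planes and no quadrics. By Lemma~\ref{lem:cubic}, I may assume that every $R$ has degree at least $4$. Then $24\rk\Cl Y\leq104+320/4=184$, so $\rk\Cl Y\leq7$.
\end{proof}

\section{Quartic $3$-folds that contain $40$ planes}\label{sec:burk}

From now on, the ground field is $\C$. In this section, I recover the equation of $Y$ when $p$ is maximal.

\begin{thm}\label{thm:burk}
If $Y$ is not covered by lines and contains $40$ planes, then $Y$ is given by \eqref{eq:burk} in suitable coordinates.
\end{thm}
\begin{proof}
By \eqref{eq:320} and Lemma~\ref{lem:plane}, $\dv\Theta=8\sum\Pi_i$, where the $\Pi_i$ are the planes. In particular, $Y$ contains no irreducible quadric. Let $\Pi=\{x_0=x_1=0\}$ be one of the planes, and write $F=x_0A+x_1B$. By Lemma~\ref{lem:plane}, the pencil of cubics $T_h=(h_0A+h_1B)|_\Pi$ has finitely many base points, and at most one member is singular at each of them.

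\emph{Step 1.} I show that $Y$ has isolated singularities. If $y\in\Sing Y$, then $F_1(y;x)\equiv0$, so $\dim Z_y\geq1$. Thus $\Theta(y)=0$, and $y$ lies on one of the planes. But $\Pi\cap\Sing Y$ is the base locus of the pencil, which is finite, and the same holds for every plane.

\emph{Step 2.} I show that four hyperplanes through $\Pi$ cut $Y$ in four distinct planes. A general hyperplane section of $Y$ is a smooth K3 surface. The planes cut out lines $l_i$ on it, with $\sum l_i\equiv10H$ and $l_i^2=-2$. So each $l_i$ meets exactly $12$ others, and exactly $12$ planes meet $\Pi$ in a line.

The hyperplane spanned by $\Pi$ and such a plane cuts out two further planes, because there is no irreducible quadric. The four planes are distinct: a multiple component of a hyperplane section would contain a curve of singular points of $Y$. The $12$ planes therefore lie three by three in four hyperplanes. The four corresponding cubics $T_h$ are unions of lines.

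\emph{Step 3.} I show that $\{T_h\}$ is the Hesse pencil. At a base point, at least two of these four cubics are smooth. Locally they are distinct lines, so they are transversal. Hence there are nine distinct base points $P_1,\dots,P_9$, and a general member $E$ of the pencil is smooth.

Each of the four cubics contains one line through $P_1$, and this line meets $E$ in two more base points. These eight points are distinct. If $\eta$ is the class of a line on $E$, then
\[
4\eta\sim3P_1+\sum_{i=1}^9P_i\sim3P_1+3\eta.
\]
So $P_1$, and likewise every base point, is a flex of $E$. The cubics through the nine flexes form the Hesse pencil \cite{AD09}.

Let $F^{(j)}$ be the part of $F$ of degree $j$ in $x_0,x_1$. I may now assume that
\[
F^{(1)}=x_0(x_2^3+x_3^3+x_4^3)-3x_1x_2x_3x_4.
\]
The singular members of the pencil are four triangles, given by $h=(0,1)$ and $h=(1,\zeta^j)$ for $j=0,1,2$.

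\emph{Step 4.} Write $x'=(x_2,x_3,x_4)$. For each of these four values of $h$, the three residual planes cut out the triangle $T_h$ on $\Pi$. So there is $v_h\in\C^3$ with
\[
F(sh_0,sh_1,x')=s\,T_h(x'-sv_h).
\]
A substitution $x'\mapsto x'+x_0w_0+x_1w_1$ with $w_0,w_1\in\C^3$ leaves $F^{(1)}$ unchanged. Choose it so that $v_h=0$ for $h=(0,1)$ and $h=(1,1)$. Then $F^{(2)}=x_0(x_1-x_0)Q(x')$ for a quadratic form $Q$.

For $h=(1,\zeta^j)$ with $j=1,2$, comparing the terms in $s^2$ gives $(\zeta^j-1)Q=-\partial_{v_h}T_h$. Thus $Q$ lies in
\[
\langle x_2^2-\zeta^jx_3x_4,\ x_3^2-\zeta^jx_2x_4,\ x_4^2-\zeta^jx_2x_3\rangle
\]
for both values of $j$. This forces $Q=0$, and then $v_h=0$ for all four $h$. So $F-F^{(1)}$ vanishes on the four hyperplanes, and
\[
F=F^{(1)}+c\,x_0(x_1^3-x_0^3).
\]
Here $c\neq0$, as otherwise $Y$ is singular along the line $\{x'=0\}$. Rescaling $(x_0,x_1)$ and $F$ makes $c=1$, which is \eqref{eq:burk}.
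\end{proof}

\section{Quartic $3$-folds covered by lines}\label{sec:ruled}

The section $\Theta$ is not available when lines cover $Y$. Such a quartic is very singular, and I bound its defect from its equation.

\begin{lem}\label{lem:noncan}
If $Y$ is covered by lines, it is not canonical. If moreover $Y$ is not a cone, there is a line or a smooth conic $C$ along which $Y$ is not canonical, such that the lines of $Y$ through general points of $C$ sweep out a dense subset of $Y$.
\end{lem}
\begin{proof}
Fix an irreducible covering family of lines and a resolution $\widetilde Y\to Y$. The proper transform $\tilde l$ of a general line $l$ of the family is a free rational curve, so $-K_{\widetilde Y}\cdot\tilde l\geq2$. Since $-K_Y\cdot l=1$, it meets an exceptional divisor of negative discrepancy. Let $C\subset Y$ be the image of this divisor.

If $Y$ is not a cone, the lines through a single point do not cover it. So $C$ is a curve, and $l$ meets it at a general point. As compound Du Val singularities are canonical, a general hyperplane section of $Y$ has at least $\deg C$ singular points that are not Du Val. A normal quartic surface has at most two such points \cite{Ume81,IN04}, so $\deg C\leq2$.
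\end{proof}

\begin{pro}\label{pro:ruled}
Let $Y$ be as in Theorem~\ref{thm:main}, and assume that it is covered by lines. Then $\rk\Cl Y\leq10$. If $Y$ contains no plane and no quadric, then $\rk\Cl Y\leq6$.
\end{pro}
\begin{proof}
Let $C$ be as in Lemma~\ref{lem:noncan}, and let $c\in C$ be general. A general hyperplane section through $c$ has an isolated singularity at $c$ that is not Du Val. In particular, the quadratic term of $F$ at $c$ has rank at most $1$.

\emph{Step 1.} Suppose that $C=\{x_0=x_1=x_2=0\}$ is a line of multiplicity at least $3$. Then $F=x_3A+x_4B+G$ with $A,B,G\in\C[x_0,x_1,x_2]$. The cubics $A$ and $B$ are linearly independent, as $Y$ is not a cone. Their greatest common divisor has degree $e\leq2$ and is coprime to $G$.

The nonempty fibres of the projection $Y\smallsetminus C\to\PS^2$ are affine lines, except over $\{A=B=G=0\}$, where they are affine planes. This set has at most $4e+(3-e)^2\leq9$ points. By Lemma~\ref{lem:fib}, $\rk\Cl Y\leq10$, and the rank is $1$ if there is no plane.

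\emph{Step 2.} Suppose that $C=\{x_0=x_1=x_2=0\}$ is a line of multiplicity $2$. The part of $F$ of bidegree $(2,2)$ in $(x_0,x_1,x_2)$ and $(x_3,x_4)$ has rank $1$ in the first set of variables. By Gauss's lemma, it equals either $\phi(x_3,x_4)\,\ell(x_0,x_1,x_2)^2$ or $z^2$, with $z$ an irreducible bilinear form. In the first case, all lines of $Y$ through $c$ would lie in the fixed hyperplane $\{\ell=0\}$. So in suitable coordinates,
\[
F=z^2+x_3A+x_4B+G,\qquad z=x_0x_3+x_1x_4,
\]
with $A,B,G\in\C[x_0,x_1,x_2]$.

The fibres of the projection from $C$ are affine conics, except possibly over $(0{:}0{:}1)$. The discriminant is $-(x_0B-x_1A)^2/4$. If it is nonzero, it has at most four components, and Lemma~\ref{lem:fib} gives $\rk\Cl Y\leq1+1+4=6$.

If it is zero, then $A=x_0Q$ and $B=x_1Q$. With $q=z+Q/2$, this gives $F=q^2-f(x_0,x_1,x_2)$. The quartic $f$ is reduced, because $Y$ is normal. It is not a union of four concurrent lines, by hypothesis. So it has simple singularities, and $T=\{w^2=f\}\subset\PS(1,1,1,2)$ is a Du Val del Pezzo surface of degree $2$, with $\rk\Cl T\leq8$.

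The map $(x_0{:}x_1{:}x_2{:}q)$ makes $Y\smallsetminus\{x_0=x_1=0\}$ an $\mathbb{A}^1$-bundle over an open subset of $T$. Hence $\rk\Cl Y\leq9$. Moreover, $f$ restricts to a square $g^2$ on some line, for instance on a limit of bitangents of smooth quartics. The corresponding hyperplane section of $Y$ is $\{(q-g)(q+g)=0\}$, so $Y$ contains a plane or a quadric.

\emph{Step 3.} I show that $C$ is not a conic. Suppose that $C=\{x_0=x_1=q=0\}$, and let $I=(x_0,x_1)$. As $C$ is a complete intersection, $F\in(x_0,x_1,q)^2$, that is,
\[
F=\kappa q^2+q(x_0\ell_0+x_1\ell_1)+x_0^2q_0+x_0x_1q_1+x_1^2q_2.
\]
If $\kappa=0$, the rank condition forces $\ell_0$ and $\ell_1$ to vanish on $C$. Then $F\in I^2$, which contradicts normality. So I may take $\kappa=1$ and, by completing the square, $\ell_0=\ell_1=0$. The rank condition now forces the $q_i$ to lie in $I+(q)$. Completing the square again gives $F=q^2+G$ with $G\in I^3$. Write
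\[
G=\sum_{j=0}^3x_0^jx_1^{3-j}\lambda_j(x_2,x_3,x_4)-f(x_0,x_1),\qquad g_c=\sum_{j=0}^3\lambda_j(c)x_0^jx_1^{3-j}.
\]

By hypothesis the $\lambda_j$ are not all zero, so $g_c\neq0$. In the local coordinates $q,x_0,x_1$, a transversal section at $c$ has equation $q^2+g_c=0$, up to terms of order at least $4$. It is not of type $D_n$, so $g_c$ is a cube. The forms $g_c$ span a space of dimension at most $3$, whereas four pairwise nonproportional binary cubes are linearly independent. As $C$ is irreducible, all the $g_c$ are multiples of a single cube $\ell^3$.

A line of $Y$ through $c$ lies in the tangent hyperplane of $\{q=0\}$ at $c$. On it, $q^2$ vanishes to order at least $4$, so $g_c$ vanishes. The line therefore lies in the fixed hyperplane $\{\ell=0\}$. This contradicts Lemma~\ref{lem:noncan}.
\end{proof}

\begin{rem}\label{rem:exc}
Both kinds of quartic excluded from Theorem~\ref{thm:main} are covered by lines, so neither is canonical. Both exclusions are needed. The cone over a smooth quartic surface $S$ has class group $\Pic S$, whose rank can be $20$.

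If $Y=\{q^2=f(x_0,x_1)\}$ is normal, the complement of a curve in $Y$ maps to the elliptic curve $E=\{w^2=f\}$. A general plane section of $Y$ lies in this complement and dominates $E$. The kernel of $\Pic E\to\Cl Y$ is thus torsion, and $\Cl Y$ has infinite rank.
\end{rem}

\section{Examples}\label{sec:examples}

In this section, I show that the bounds are attained. Let $Y$ be a quartic with $N$ nodes and no other singular point. By Lemma~\ref{lem:noncan}, it is not covered by lines. Its defect is $N$ minus the number of conditions that the nodes impose on cubics \cite{Dim90,Cyn01}. The five partial derivatives of $F$ vanish at the nodes, so there are at most $35-5=30$ conditions, and
\begin{equation}\label{eq:nodes}
\rk\Cl Y\geq N-29.
\end{equation}
If $F=x_0A+x_1B$, the cubics $A$ and $B$ meet transversally on the plane $\{x_0=x_1=0\}$, because their common zeros are nodes. Every plane on $Y$ thus contains exactly nine nodes, and is spanned by them.

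\begin{exa}\label{exa:40}
Let
\[
Y=\{(x_0^2+\dots+x_4^2)^2=4(x_0^4+\dots+x_4^4)\}.
\]
Its singular points are the $40$ points obtained from $(0{:}1{:}{\pm1}{:}{\pm1}{:}{\pm1})$ by permuting the coordinates. The Hessian matrix has rank $4$ at each of them, so they are nodes.

A plane on $Y$ would be spanned by nodes, hence real, and would contain a real line in $\{x_0=0\}$. But by the Cauchy--Schwarz inequality, the real points of $Y\cap\{x_0=0\}$ satisfy $x_1^2=\dots=x_4^2$, so they are finite in number. Hence $Y$ contains no plane. By \eqref{eq:nodes} and Theorem~\ref{thm:anychar}, $\rk\Cl Y=11$.
\end{exa}

The remaining examples are partial smoothings of the Burkhardt quartic $X$. I use its classical description \cite[Chapter 5]{Hun96} as $\{\sigma_1=\sigma_4=0\}\subset\PS^5$, where the $\sigma_i$ are the elementary symmetric functions. It has $45$ nodes, permuted transitively by its projective automorphisms. They are obtained by permuting the coordinates of
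\[
(1{:}{-1}{:}0{:}0{:}0{:}0)\quad\text{and}\quad(1{:}1{:}\zeta{:}\zeta{:}\zeta^2{:}\zeta^2).
\]
It contains the $40$ planes $\{\sigma_1=0,\ x_j=\zeta x_i,\ x_k=\zeta^2x_i\}$, two for each triple $\{i,j,k\}$. By \eqref{eq:320} and Lemma~\ref{lem:plane}, it contains no other irreducible surface of degree at most $2$.

\begin{lem}\label{lem:smooth}
Let $\Sigma$ be a set of nodes of $X$. There is a family of quartics $Y_t$ over a disc, with $Y_0=X$, such that $Y_t$ is nodal with exactly $45-|\Sigma|$ nodes for $t\neq0$. After any finite base change, the limit of a family of divisors on the $Y_t$ is Cartier at the points of $\Sigma$.
\end{lem}
\begin{proof}
The quartic $x_0x_1\sum x_i^2$ vanishes at every node except $(1{:}{-1}{:}0{:}0{:}0{:}0)$. By transitivity, the nodes impose independent conditions on quartics.

In an affine chart, a quartic form close to that of $X$ has one nondegenerate critical point near each node $P$. The differential of the critical value, as a function of the form, is evaluation at $P$. So the $45$ critical values can be prescribed independently. Take them equal to $t$ on $\Sigma$ and to $0$ elsewhere.

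After a base change, the total space near $P\in\Sigma$ is $\{xy+zw=\tau^e\}$. This is a $4$-dimensional hypersurface that is regular in codimension $3$, so it is factorial \cite[XI, 3.14]{Gro68}. The last assertion follows.
\end{proof}

Recall that the local class group of a node is $\Z$, and that a plane through the node has class $\pm1$. Two distinct planes through it have opposite classes exactly when they meet in a line.

\begin{exa}\label{exa:planes}
Consider the five nodes
\begin{gather*}
(1{:}{-1}{:}0{:}0{:}0{:}0),\quad(0{:}0{:}1{:}{-1}{:}0{:}0),\quad(0{:}0{:}0{:}0{:}1{:}{-1}),\\
(1{:}1{:}\zeta{:}\zeta{:}\zeta^2{:}\zeta^2),\quad(1{:}1{:}\zeta^2{:}\zeta^2{:}\zeta{:}\zeta).
\end{gather*}
A triple $\{i,j,k\}$ either misses exactly one of the pairs $\{0,1\},\{2,3\},\{4,5\}$, or meets all three. In the first case, each of its two planes contains exactly one of the first three nodes and neither of the last two. In the second case, each contains exactly one of the last two and none of the first three. The planes are thus partitioned into five sets of eight.

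Let $0\leq n\leq5$, and let $\Sigma$ consist of $5-n$ of these nodes. For $t\neq0$, \eqref{eq:nodes} gives $\rk\Cl Y_t\geq11+n$. By Lemma~\ref{lem:smooth}, a plane of $Y_t$ can only specialize to one of the $8n$ planes that miss $\Sigma$.

For small $t$, at most one plane specializes to each of them, because the scheme of planes of $X$ is reduced. Indeed, its tangent vectors at a plane are the linear syzygies of the coprime cubics $A$ and $B$, and these are zero. So $Y_t$ contains at most $8n$ planes. By Theorem~\ref{thm:anychar}, it contains exactly $8n$ planes, and $\rk\Cl Y_t=11+n$.
\end{exa}

\begin{exa}\label{exa:36}
Let $\Sigma$ consist of the nine nodes on a plane $\Pi\subset X$. The local classes at $\Sigma$ define a map $\Cl X\to\Z^9$, normalized by $\Pi\mapsto(1,\dots,1)$.

A plane that meets $\Pi$ in a line contains three points of $\Sigma$. Its image has three entries $-1$ and six zeros. Any other plane meets $\Pi$ in a single point, which must be a node. Its image has one entry $1$ and eight zeros. None of these vectors is zero, and no two add up to zero.

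So no nonzero effective divisor of degree at most $2$ on $X$ is Cartier along $\Sigma$. By Lemma~\ref{lem:smooth} and the properness of the Hilbert scheme, $Y_t$ contains no plane and no quadric for small $t\neq0$. It has $36$ nodes, so $\rk\Cl Y_t=7$ by \eqref{eq:nodes} and Theorem~\ref{thm:anychar}.
\end{exa}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequalities follow from Theorem~\ref{thm:anychar} and Proposition~\ref{pro:ruled}. If $\rk\Cl Y=16$, then $Y$ is not covered by lines and $p=40$, so Theorem~\ref{thm:burk} applies. Conversely, the Burkhardt quartic has rank $16$ by \eqref{eq:nodes}. Examples~\ref{exa:planes} and~\ref{exa:36} prove the last assertion.
\end{proof}

\begin{rem}
If $\rk\Cl Y=11+p/8$, the proof shows that every line on $Y$ lies on a plane or a quadric contained in $Y$. I have not classified these quartics for $p<40$.
\end{rem}

\end{document}
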